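\documentclass{amsproc}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{defin}[teo]{Definition}
\newtheorem{ex}[teo]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\cB}{\overline{B}}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}

\title[A short proof of the Harnack inequality in H-type groups]
{A short proof of the invariant Harnack inequality\\ in H-type groups under the Landis condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Abstract}
We give a short, self-contained proof of Tralli's Harnack inequality for non-divergence form operators on H-type groups under a Cordes-Landis condition. One comparison with a potential gives a density estimate for two balls of unrelated radii, and two applications of this estimate give the inequality. No covering argument and no iteration are needed. The constants can be chosen to depend only on the homogeneous dimension.

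\section{Introduction}

Groups of type H, introduced in \cite{K}, are step two Carnot groups modelled on the Heisenberg group. Let $\G$ be such a group, let $Q$ be its homogeneous dimension, and let $X_1,\ldots,X_m$ be an orthonormal basis of its horizontal layer. On an open set $\Omega\subseteq\G$ we study the operators
$$\Lop_A=\sum_{i,j=1}^m a_{ij}(x)X_iX_j,$$
where $A(x)=(a_{ij}(x))$ is symmetric, with least eigenvalue $\lambda_A(x)>0$ and greatest eigenvalue $\Lambda_A(x)$. No regularity in $x$ is assumed. Given $0<\delta\leq2$, we say as in \cite{T2} that $A$ satisfies the \emph{$\delta$-Landis condition} if
\begin{equation}\label{landis}
\Tr A(x)+(Q+2-m)\Lambda_A(x)\leq(Q+4-\delta)\lambda_A(x)\qquad\text{for all }x\in\Omega.
\end{equation}
If the eigenvalues of $A$ lie in a fixed interval $[\lambda,\Lambda]$ with $\frac{\Lambda}{\lambda}<\frac{Q+3}{Q+1}$, this holds for some $\delta$.

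Under \eqref{landis}, Tralli \cite{T2} proved an invariant Harnack inequality, extending a theorem of Guti\'errez and Tournier \cite{GT} for the Heisenberg group. His proof has three parts. The first is a critical density estimate, whose barrier is treated by regularization, the divergence theorem and the mean value formula. The second is the double ball property, proved in \cite{T1}. The third is the axiomatic theory of Di Fazio, Guti\'errez and Lanconelli \cite{FGL}, which leads from these two properties, through covering theorems and a power decay estimate, to the Harnack inequality. The same scheme is used in \cite{AGT}.

A more direct method goes back to Landis \cite{L,La}, who compared solutions with potentials away from the support of their mass. Abedin and Tralli adapted his approach to Kolmogorov operators in \cite{AT1} and to the Heisenberg group in \cite[Section 3]{AT2}. The latter is the closest work to ours. It contains an interior Harnack inequality with a right-hand side, and its Remark 3.4 discusses the condition of \cite{T2}. In this method one first proves a growth lemma for balls of comparable radii. The usual passages from such a lemma to the Harnack inequality then iterate it along a sequence of scales or of points (see \cite{La,Gr,S}).

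Here we dispense with that second stage. We place the mass of the potential in a ball of radius $r$, and make the comparison at an arbitrary radius $\rho\geq r$. The power $(r/\rho)^\alpha$, usually produced by iteration, is then supplied by the kernel itself. Using the resulting estimate once with $\rho=r$ and once with $\rho$ comparable to $R$, we obtain the following theorem, in which $B_R(x_0)$ is the gauge ball defined in Section \ref{prel}.

\begin{teo}\label{main}
Let $0<\delta\leq2$. There is a constant $C=C(Q,\delta)$ with the following property. If $A$ satisfies \eqref{landis}, $B_{14R}(x_0)\subseteq\Omega$, and $u\in C^2(B_{14R}(x_0))$ is a non-negative solution of $\Lop_Au=0$, then
$$\sup_{B_R(x_0)}u\leq C\inf_{B_R(x_0)}u.$$
\end{teo}

\noindent This contains \cite[Theorem 1.1]{T2}, where the coefficients are smooth and both $C$ and the enlargement factor, here $14$, may depend on $\lambda,\Lambda,\delta$ and $\G$.

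The ingredients are classical, and what we contribute is the way they are combined. The comparison with a potential is due to Landis; in Euclidean space, Theorem \ref{density} below is a form of his growth lemma in terms of capacity. Maximizing $u$ times a power of the distance to the boundary is a device of Krylov and Safonov \cite{KS}. The triangle inequality for the gauge is due to Cygan \cite{Cy}, and the derivatives of the gauge were computed in \cite{GT,T2}; we obtain both from a single identity. None of these results is assumed: everything is proved below, starting from the group law.

Section \ref{prel} fixes the notation, states the density estimate and derives Theorem \ref{main} from it. The estimate is proved in Section \ref{mainlemma}. Section \ref{comments}, which is not needed for the proof, shows that the same argument works under a weaker condition and that $C$ can be taken independent of $\delta$.

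\section{Definitions and preliminaries}\label{prel}

\begin{defin}
Let $\fg$ be a finite-dimensional real Lie algebra with an inner product, let $\fz$ be its center and let $\fb=\fz^\perp$. For $z\in\fz$ define $J_z:\fb\to\fb$ by $\langle J_zv,v'\rangle=\langle z,[v,v']\rangle$. The algebra $\fg$, and its simply connected group $\G$, are of H-type if $[\fb,\fb]=\fz$ and $J_z$ is orthogonal whenever $\|z\|=1$.
\end{defin}

It follows at once that
\begin{equation}\label{J}
\langle J_zv,v\rangle=0,\qquad\|J_zv\|=\|z\|\,\|v\|.
\end{equation}
Let $m=\dim\fb$, $n=\dim\fz$ and $Q=m+2n$. In exponential coordinates a point of $\G$ is a pair $x=(v,z)\in\fb\times\fz$, and
$$(v,z)\circ(v',z')=\left(v+v',\,z+z'+\tfrac12[v,v']\right),\qquad x^{-1}=-x.$$
The dilations $(v,z)\mapsto(rv,r^2z)$ are automorphisms. Kaplan's gauge and the associated distance are
$$d(x)=\left(\|v\|^4+16\|z\|^2\right)^{1/4},\qquad d(x,y)=d(y^{-1}\circ x)=d(y,x).$$
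We write $B_r(p)=\{x:d(x,p)<r\}$ and $\cB_r(p)=\{x:d(x,p)\leq r\}$, omitting $p$ when it is the origin. Lebesgue measure $|\cdot|$ is invariant under the group translations, so $|B_r(p)|=r^Q|B_1|$. Hence, for $0<\alpha<Q$,
\begin{equation}\label{int}
\int_{B_r(x)}d(x,y)^{-\alpha}\,dy=|B_1|\int_0^rQs^{Q-1-\alpha}\,ds=\frac{Q}{Q-\alpha}\,r^{-\alpha}|B_r|.
\end{equation}

In the Euclidean space $\R\times\fz$ consider the vectors
$$P(x)=(\|v\|^2,4z),\qquad T_ve=(\langle v,e\rangle,[v,e])\quad(e\in\fb).$$
Then $\|P(x)\|=d(x)^2$. The adjoint of $T_v$ is $T_v^*(s,\zeta)=sv+J_\zeta v$, and by \eqref{J} it multiplies all lengths by $\|v\|$. This and the group law give, for $x'=(v',z')$,
\begin{equation}\label{P}
P(x\circ x')=P(x)+P(x')+2T_vv',\qquad T_vT_v^*=\|v\|^2I.
\end{equation}
In particular $d(x\circ x')^2\leq d(x)^2+d(x')^2+2\|v\|\|v'\|\leq(d(x)+d(x'))^2$, so $d$ satisfies the triangle inequality.

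From now on we fix $\delta\in(0,2]$, a matrix function $A$ satisfying \eqref{landis}, and the constants
$$\alpha=Q-\frac{\delta}{2},\qquad\kappa=1+\frac{2Q}{Q-\alpha},\qquad c=\frac{2^{-\alpha}-3^{-\alpha}}{\kappa}.$$
The following density estimate will be proved in the next section.

\begin{teo}\label{density}
Let $0<r\leq\rho$ and $t>0$. Let $w$ be of class $C^2$ near $\cB_{4\rho}(p)\subset\Omega$, with $w\geq0$ and $\Lop_Aw\leq0$ on $\cB_{4\rho}(p)$. If $w\geq t$ on at least half of $B_r(p)$, in measure, then
$$w\geq c\left(\frac{r}{\rho}\right)^{\alpha}t\qquad\text{in }B_\rho(p).$$
\end{teo}

\begin{proof}[Proof of Theorem \ref{main}]
The $X_j$ are left-invariant and homogeneous of degree one, so composing $u$ and $A$ with $(v,z)\mapsto x_0\circ(Rv,R^2z)$ preserves the equation and \eqref{landis}. We may therefore take $x_0=0$ and $R=1$.

Let $p$ be a maximum point of $(2-d(x))^\alpha u(x)$ on $\cB_2$. If the maximum is zero there is nothing to prove. Otherwise $s:=2-d(p)>0$, and we may normalize $u(p)=1$. Thus
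\begin{equation}\label{weight}
(2-d(x))^\alpha u(x)\leq s^\alpha\quad\text{in }\cB_2,\qquad\text{and so}\qquad\sup_{B_1}u\leq s^\alpha.
\end{equation}
Define $\theta\in(0,1)$ by $(1-\theta)^{-\alpha}=1+\frac c2$, and let $r=\theta s/4<1$. On $\cB_{4r}(p)$ we have $2-d(x)\geq(1-\theta)s$, so $u\leq1+\frac c2$ there by \eqref{weight}.

Suppose that $u\leq\frac12$ on at least half of $B_r(p)$. Theorem \ref{density}, with $w=1+\frac c2-u$, $\rho=r$ and $t=\frac{1+c}{2}$, would give
$$\frac c2=w(p)\geq c\,\frac{1+c}{2},$$
which is false. Hence $u\geq\frac12$ on at least half of $B_r(p)$.

Since $d(p)<2$, we have $B_1\subset B_3(p)$ and $\cB_{12}(p)\subset B_{14}$. Theorem \ref{density}, now with $w=u$, $\rho=3$ and $t=\frac12$, together with \eqref{weight}, gives
\[
\inf_{B_1}u\geq\frac c2\left(\frac{\theta s}{12}\right)^\alpha\geq\frac c2\left(\frac{\theta}{12}\right)^\alpha\sup_{B_1}u.\qedhere
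\]
\end{proof}

\section{The main Lemma}\label{mainlemma}

We identify $\fb$ with $\R^m$ through the orthonormal basis $X_1,\ldots,X_m$. For $f$ of class $C^2$, let $\nabla_Xf=(X_if)_i$ and $D_X^2f=\frac12(X_iX_jf+X_jX_if)_{i,j}$, so that $\Lop_Af=\Tr(AD_X^2f)$. The curve $\tau\mapsto x\circ(\tau e,0)$ is an integral curve of $\sum_ie_iX_i$, and therefore
\begin{equation}\label{taylor}
f(x\circ(\tau e,0))=f(x)+\tau\langle\nabla_Xf(x),e\rangle+\frac{\tau^2}{2}\langle D_X^2f(x)e,e\rangle+o(\tau^2).
\end{equation}
In particular, at a local maximum of $f$ we have $D_X^2f\leq0$, and hence $\Lop_Af\leq0$.

We compute the horizontal Hessian of the kernel $\Gamma=d^{-\alpha}$ at a point $x=(v,z)$ with $v\neq0$. Let $\phi=d^4=\|P\|^2$. By the first identity in \eqref{P},
\begin{align*}
\phi(x\circ(\tau e,0))&=\left\|P(x)+2\tau T_ve+\tau^2(\|e\|^2,0)\right\|^2\\
&=\phi(x)+4\tau\langle T_v^*P(x),e\rangle+\tau^2\left(4\|T_ve\|^2+2\|v\|^2\|e\|^2\right)+O(\tau^3).
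\end{align*}
By the second identity in \eqref{P},
$$\nu=\frac{T_v^*P(x)}{\|v\|\,d(x)^2}\qquad\text{and}\qquad\Pi=\frac{T_v^*T_v}{\|v\|^2}$$
are a unit vector and an orthogonal projection of rank $n+1$. Comparing with \eqref{taylor}, we read off $\nabla_X\phi=4\|v\|d^2\nu$ and $D_X^2\phi=4\|v\|^2(I+2\Pi)$. Since $\Gamma=\phi^{-\alpha/4}$, the chain rule gives
\begin{equation}\label{hess}
D_X^2\Gamma=\alpha\|v\|^2d^{-\alpha-4}\,H,\qquad H=(\alpha+4)\,\nu\otimes\nu-I-2\Pi.
\end{equation}

\begin{lem}\label{potential}
Let $r>0$ and let $E\subset\G$ be a compact set with $|E|\geq\frac12|B_r|$. The function
$$U(x)=\frac1{|E|}\int_Ed(x,y)^{-\alpha}\,dy$$
is continuous on $\G$ and smooth outside $E$. Moreover, $U\leq\kappa r^{-\alpha}$ on $\G$ and $\Lop_AU>0$ in $\Omega\smallsetminus E$.
\end{lem}

\begin{proof}
The points $y\notin B_r(x)$ contribute at most $r^{-\alpha}$ to $U(x)$. By \eqref{int}, the others contribute at most $\frac{2Q}{Q-\alpha}r^{-\alpha}$. This proves the upper bound. Replacing the kernel by $\min\{d^{-\alpha},\varepsilon^{-\alpha}\}$ gives continuous functions which, again by \eqref{int}, converge uniformly to $U$ as $\varepsilon\to0$. So $U$ is continuous.

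Outside the compact set $E$ we may differentiate under the integral sign. For $x\in\Omega\smallsetminus E$, left invariance gives
$$\Lop_AU(x)=\frac1{|E|}\int_E\Tr\left(A(x)\,(D_X^2\Gamma)(y^{-1}\circ x)\right)dy.$$
For almost every $y$ the horizontal component of $y^{-1}\circ x$ is non-zero, and \eqref{hess} applies. Whatever $\nu$ and $\Pi$ are, $\Tr(A(x)\Pi)\leq(n+1)\Lambda_A(x)$. Since $2(n+1)=Q+2-m$, condition \eqref{landis} yields
\begin{equation}\label{sign}
\Tr(A(x)H)\geq(\alpha+4)\lambda_A(x)-\Tr A(x)-(Q+2-m)\Lambda_A(x)\geq\frac\delta2\lambda_A(x).
\end{equation}
The integrand is thus positive almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
Apply Lemma \ref{potential} to $E=\{y\in\cB_r(p):w(y)\geq t\}$, and let
$$h=\frac{t\,r^\alpha}{\kappa}\left(U-(3\rho)^{-\alpha}\right).$$
On $E$ we have $h\leq t\leq w$. If $d(x,p)=4\rho$, then $d(x,y)\geq3\rho$ for every $y\in E$, so $h(x)\leq0\leq w(x)$. A positive maximum of the continuous function $h-w$ on $\cB_{4\rho}(p)$ would therefore be attained in the open set $B_{4\rho}(p)\smallsetminus E$. This is impossible, because $\Lop_A(h-w)>0$ there. Hence $w\geq h$ on $\cB_{4\rho}(p)$.

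If $x\in B_\rho(p)$, then $d(x,y)\leq2\rho$ for every $y\in E$, and so
\[
w(x)\geq h(x)\geq\frac{t\,r^\alpha}{\kappa}\left((2\rho)^{-\alpha}-(3\rho)^{-\alpha}\right)=c\left(\frac r\rho\right)^\alpha t.\qedhere
\]
\end{proof}

\section{Examples and further comments}\label{comments}

The critical density property of \cite{T2} follows from the case $r=\rho$ of Theorem \ref{density}. Indeed, let $w\geq0$ and $\Lop_Aw\leq0$ in $B_{2R}(x_0)$, and suppose that $w\geq1$ on a fraction at least $1-\frac12 4^{-Q}$ of $B_R(x_0)$. For every $p\in B_{R/2}(x_0)$ we then have $w\geq1$ on at least half of $B_{R/4}(p)$, and $\cB_R(p)\subset B_{2R}(x_0)$. Hence $w(p)\geq c$.

The hypothesis on $A$ was used only in \eqref{sign}, and there it can be relaxed. The vector $\nu$ lies in the range of $\Pi$, so $\Pi-\nu\otimes\nu$ is an orthogonal projection of rank $n$. Writing $H=(\alpha+2)\,\nu\otimes\nu-I-2(\Pi-\nu\otimes\nu)$, we find
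$$\Tr(AH)\geq(\alpha+2)\lambda_A-\Tr A-2n\Lambda_A.$$
Theorems \ref{main} and \ref{density} thus remain true, with the same proofs and constants, if \eqref{landis} is replaced by the weaker condition
\begin{equation}\label{weak}
\Tr A(x)+(Q-m)\Lambda_A(x)\leq(Q+2-\delta)\lambda_A(x)\qquad\text{for all }x\in\Omega.
\end{equation}

This removes the dependence on $\delta$ from Theorem \ref{main}. Let $S$ be the left-hand side of \eqref{weak}, so that $S\leq Q\Lambda_A$. If \eqref{landis} holds, even with $\delta=0$, then $(1+\frac2Q)S\leq S+2\Lambda_A\leq(Q+4)\lambda_A$, that is,
$$S\leq\left(Q+2-\frac4{Q+2}\right)\lambda_A.$$
This is \eqref{weak} with $\frac{4}{Q+2}$ in place of $\delta$. \emph{Consequently Theorem \ref{main} holds for all $0\leq\delta\leq2$, with a constant $C$ depending only on $Q$.}

\begin{ex}
Suppose that the eigenvalues of $A$ lie in $[\lambda,\Lambda]$. Since $S\leq\lambda_A+(Q-1)\Lambda_A$, condition \eqref{weak} holds with $\delta=Q+1-(Q-1)\frac\Lambda\lambda>0$ as soon as
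$$\frac\Lambda\lambda<\frac{Q+1}{Q-1}.$$
In the first Heisenberg group, where $m=2$ and $Q=4$, this allows $\frac\Lambda\lambda<\frac53$, whereas \eqref{landis} forces $\frac{\Lambda_A}{\lambda_A}<\frac75$.
\end{ex}

The threshold in this example is the one below which $d^{\,1-(Q-1)\Lambda/\lambda}$ is locally integrable. That function is a fundamental solution of Pucci's minimal operator, found by Cutr\`i and Tchou \cite{CT} in the Heisenberg group and by Bardi and Goffi \cite{BG} in H-type groups. Our argument needs the integrability in \eqref{int}, so it does not reach arbitrary ellipticity ratios.

\end{document}
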